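\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\NN}{\mathfrak{N}^{\sigma}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\git}{/\!\!/}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

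\begin{document}

\title[Irrational orientifold quiver varieties]{Irrational orientifolds of Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the orthosymplectic analogues of Nakajima quiver varieties need not be stably rational. This happens even when the gauge group is a product of copies of $\SO_3$ and of symplectic groups, so that it is connected and its classifying space is stably rational. The obstruction is an unramified cohomology class of degree ten. We also prove that, for orthogonal and symplectic gauge groups and sufficiently large framing, the varieties attached to trees are stably rational. Finally, we compute the unramified Brauer groups of a family of quiver varieties attached to simplicial complexes.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

With rational coefficients, quiver moduli with orthogonal and symplectic structure groups behave much like ordinary quiver moduli. Franzen and Young \cite{FY} identified the rational Chow groups of moduli spaces of stable self-dual representations of a $\sigma$-symmetric quiver with its orientifold Donaldson-Thomas invariants. The underlying integrality theorem has since been extended to large classes of smooth and symplectic stacks \cite{BDIKP}. It is remarked in \cite{FY} that the parallel breaks down over the integers, at the level of the equivariant cycle map. In this paper we ask whether the difference is visible in birational geometry.

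For ordinary quivers, Schofield \cite{Sch} showed that a moduli space of stable representations is birational to a moduli space of tuples of matrices, and is rational if the dimension vector is indivisible. A Nakajima quiver variety \cite{Nak} with sufficiently large framing is birational to a vector bundle over a product of Grassmannians, so it too is rational. We study the orientifold counterparts $\NN$ of Nakajima varieties. These are Hamiltonian reductions of spaces of self-dual representations of doubled quivers. They go back to Kraft and Procesi \cite{KP}, appear in physics as Higgs branches of orthosymplectic quiver gauge theories \cite{GW}, and are closely related to the $\sigma$-quiver varieties of Li \cite{Li}. We assume throughout that the framing satisfies explicit inequalities, under which $\NN$ is irreducible and unirational.

Our main result, Theorem \ref{thm:main}, is that $\NN$ need not be stably rational, or even retract rational, when the gauge group is connected. In the examples every orthogonal node has group $\SO_3$, and $\NN$ carries a non-zero unramified class of any prescribed even degree $d\geq 10$. It follows that the Chow group of zero-cycles of a smooth projective model is not universally trivial; see Corollary \ref{cor:chow}. The quotient of any generically free linear representation of the gauge group is stably rational. The irrationality is therefore caused by the moment map equations, and not by a failure of Noether's problem for the gauge group.

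The starting point is Proposition \ref{prop:model}. It shows that, up to stable birational equivalence, $\NN$ parameterizes a quadratic form for each orthogonal node, subject to a bound on the anisotropic dimension of a sum of these forms for each symplectic node. From this description we deduce in Theorem \ref{thm:trees} that $\NN$ is stably rational if the quiver is a tree and full orthogonal groups are used.

Unramified classes on products of quadrics over a rational variety were constructed by Colliot-Th\'el\`ene and Ojanguren \cite{CTO} and by Peyre \cite{Pey}, following the work of Saltman \cite{Sal} and Bogomolov \cite{Bog} on Noether's problem; see also \cite{Aso}. Those arguments use the valuations of the individual entries of a symbol. For a connected gauge group the entries are not available, since the universal forms determine only classes of degree two. The new ingredient of this paper is Proposition \ref{prop:unramified}, which proves unramifiedness by a dimension count. If the residue were non-zero, then a certain form of dimension twelve would have two residue forms, of anisotropic dimensions at least five and at least eight.

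In Section \ref{sec:rankOne} we allow nodes with group $\OO_1$, and here the methods of Bogomolov and Peyre do apply. Theorem \ref{thm:excess} gives irrational examples in which the inequalities on the framing hold with an arbitrarily large margin. Theorem \ref{thm:brauer} computes the unramified Brauer group for the quiver attached to a two-dimensional simplicial complex. The minimal triangulation of the real projective plane gives an irrational example with sixteen nodes.

Our results concern Hamiltonian reductions. They do not decide the rationality of the moduli spaces without relations studied in \cite{FY}, such as those of tuples in a symplectic Lie algebra, nor that of moduli spaces of tuples of matrices. We also do not know whether ten is the least possible degree in Theorem \ref{thm:main}.

\subsection*{Notation}

All fields contain $\C$ and all valuations are trivial on $\C$. We write $H^d(K)$ for $H^d(K,\Z/2)$ and $(a_1,\dots,a_d)$ for the product of the classes $(a_i)\in H^1(K)=K^{\times}/K^{\times 2}$. Since $-1$ is a square, $(a,a)=0$.

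\section{Background material}

\subsection{Orientifold quiver varieties}

Let $Q$ be a finite bipartite graph with nodes $I\sqcup J$, possibly with multiple edges. To each $i\in I$ attach an orthogonal vector space $V_i$ of dimension $n_i$, a group $\G_i$ equal to $\OO(V_i)$ or $\SO(V_i)$, and a symplectic framing space $W_i$. To each $j\in J$ attach a symplectic vector space $V_j$ of dimension $m_j$ and an orthogonal framing space $W_j$. We refer to these data as an orthosymplectic quiver. Put
\[
E_j=W_j\oplus\bigoplus_{\text{edges } i - j}V_i,\qquad
R^{\sigma}=\bigoplus_{j\in J}\Hom(V_j,E_j)\oplus\bigoplus_{i\in I}\Hom(V_i,W_i).
\]
In the language of \cite{DW}, \cite{FY}, this is the space of self-dual representations of the framed double of $Q$. The involution fixes the nodes and reverses the arrows, and the sign is $1$ at orthogonal nodes and $-1$ at symplectic nodes.

The space $R^{\sigma}$ is a symplectic representation of the gauge group
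\[
\G=\HH\times\prod_{j\in J}\Sp(V_j),\qquad \HH=\prod_{i\in I}\G_i .
\]
Write its points as $(a,b)=((a_j),(b_i))$. Up to non-zero scalars, the components of the moment map $\mu$ are
\[
\mu_j(a,b)=a_j^*\langle\cdot,\cdot\rangle_{E_j}\in\operatorname{Sym}^2V_j^*,\qquad
\mu_i(a,b)=b_i^*\langle\cdot,\cdot\rangle_{W_i}+c_i(a)\in\Lambda^2V_i^*,
\]
where $c_i$ is a $\G$-equivariant quadratic map whose formula we will not need. The orientifold quiver variety is $\NN=\mu^{-1}(0)\git\G$ with its reduced structure.

\begin{Def}
The excess of a node $j\in J$ is $r_j=\dim E_j-2m_j$. The quiver is called well framed if $r_j\geq1$ for all $j\in J$ and $\dim W_i\geq 2n_i$ for all $i\in I$.
\end{Def}

\subsection{Quadratic forms}
\label{sec:forms}

A general reference is \cite{Lam}. The Witt ring $W(K)$ of a field $K\supset\C$ has characteristic two, and $\langle 1,1\rangle$ is a hyperbolic plane. Write $|\phi|$ for the dimension of the anisotropic part of $\phi$. Pfister forms are denoted by $\pf{a_1,\dots,a_d}=\bigotimes_i\langle 1,a_i\rangle$. The ideal $I^2(K)$ consists of the even dimensional forms of trivial determinant, and its non-zero elements satisfy $|\phi|\geq4$. We have $\pf{a,b}=0$ in $W(K)$ if and only if $(a,b)=0$.

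The total Stiefel-Whitney class $w(\langle a_1,\dots,a_n\rangle)=\prod_i(1+(a_i))$ depends only on the Witt class \cite{Mil}. It takes sums to products, and $w_i(\phi)=0$ for $i>|\phi|$. Expanding the product gives
\begin{equation}
\label{eq:sw}
w(\pf{a,b})=1+(a,b),\qquad w_4(\phi)=0\ \text{ if }\phi\in I^2(K)\text{ and }|\phi|\leq4 .
\end{equation}

We will use the following three theorems.

\begin{enumerate}[label=(\Alph*)]
\item\label{it:springer} (Springer \cite[Chapter VI, \S1]{Lam}) Each $\phi\in W(\kappa(\!(t)\!))$ is uniquely of the form $\phi_0+\langle t\rangle\phi_1$ with $\phi_0,\phi_1\in W(\kappa)$, and $|\phi|=|\phi_0|+|\phi_1|$.

\item\label{it:chain} (Elman and Lam \cite[Chapter X, \S1]{Lam}) If $\pf{a_1,\dots,a_d}\simeq\pf{b_1,\dots,b_d}$ and $d\geq 2$, then the two tuples are connected by a finite chain of simple moves. A simple move replaces two entries $a,b$ by $a',b'$ with $\pf{a,b}\simeq\pf{a',b'}$.

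\item\label{it:ovv} (Orlov, Vishik and Voevodsky \cite[Theorem 2.1]{OVV}) Let $K'$ be the function field of the quadric defined by $\pf{a_1,\dots,a_d}$, where $d\geq2$. Then the kernel of $H^d(K)\rightarrow H^d(K')$ is generated by $(a_1,\dots,a_d)$.
\end{enumerate}

\subsection{Unramified cohomology}

A discrete valuation of $K$ with residue field $\kappa$ defines a residue map $\partial:H^d(K)\rightarrow H^{d-1}(\kappa)$. Over the completion $\kappa(\!(t)\!)$ it is given by $\partial(u+(t)u')=u'$ for $u,u'\in H^{\bullet}(\kappa)$. For an irreducible complex variety $X$, let $H^d_{\nr}(X)\subset H^d(\C(X))$ be the subgroup of classes all of whose residues vanish, and define $\Br_{\nr}(X)\subset\Br(\C(X))$ in the same way. These groups are stable birational invariants. For $d>0$ they vanish if $X$ is retract rational, and in particular if $X$ is stably rational. The group $\Br_{\nr}(X)$ is the Brauer group of any smooth projective model. See \cite{CTO}, \cite{CTS}, \cite{Mer}.

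To prove that a class is non-zero we will use the following consequence of the injectivity theorem of Bloch and Ogus \cite{BO} for local rings of smooth varieties.

\begin{Lem}
\label{lem:specialize}
Let $\Xi$ be a smooth irreducible complex variety and let $\xi\in H^d_{\mathrm{\acute{e}t}}(\Xi,\Z/2)$. If $\xi$ is non-zero at a $K$-point of $\Xi$ for some field $K$, then $\xi$ is non-zero in $H^d(\C(\Xi))$.
\end{Lem}

\section{Birational models}

\subsection{Reduction to orthogonal Grassmannians}

Fix a well framed quiver. Let $\OG(m,E)$ be the variety of isotropic $m$-planes in an orthogonal space $E$; it is irreducible if $\dim E>2m$. Choose Lagrangian decompositions $W_i=F_i\oplus F_i^*$ and set
\[
Y=\prod_{j\in J}\OG(m_j,E_j),\qquad U=\bigoplus_{i\in I}\Hom(V_i,F_i).
\]
The group $\HH$ acts freely on the non-empty open set $U^{\circ}\subset U$ of injective maps. The quotient $U^{\circ}/\HH$ is a homogeneous space of $\prod_i\mathsf{GL}(F_i)$ and carries orthogonal bundles $\mathcal{V}_i$ with fibres $V_i$. The smooth irreducible variety
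\[
\Xi=(Y\times U^{\circ})/\HH
\]
is a fibre product of orthogonal Grassmann bundles over $U^{\circ}/\HH$.

\begin{Prop}
\label{prop:model}
The variety $\NN$ is irreducible and $\C(\NN)$ is a purely transcendental extension of $\C(\Xi)$. In particular, $\NN$ is unirational.
\end{Prop}

\begin{proof}
The set $Z_j$ of maps $V_j\rightarrow E_j$ with isotropic image is the image of a vector bundle over $\OG(m_j,E_j)$. It is therefore irreducible, and its general element is injective.

Consider next the map $B_i:\Hom(V_i,W_i)\rightarrow\Lambda^2V_i^*$ which pulls back the symplectic form. Let $\delta$ be the difference of the dimensions of its source and target. By the same argument, $B_i^{-1}(0)$ is irreducible with injective general element. Since $B_i$ is smooth at injective maps, $\dim B_i^{-1}(0)=\delta$. By homogeneity and semicontinuity, every fibre of $B_i$ has dimension at most $\delta$, and meets the cone of non-injective maps in dimension less than $\delta$. Hence $B_i$ is flat and injective maps are dense in each fibre. The injective maps in a fibre form a single $\Sp(W_i)$-orbit by Witt's theorem, and they exist because $\dim W_i\geq 2n_i$. So the fibres of $B_i$ are irreducible. The projection $\mu^{-1}(0)\rightarrow\prod_jZ_j$ is a base change of $\prod_iB_i$. It is thus open with irreducible fibres, and $\mu^{-1}(0)$ is irreducible.

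Let $P\subset\mu^{-1}(0)$ be the dense open set on which all $a_j$ and $b_i$ are injective. Points of $P$ have trivial stabilizer. They also have closed orbits, by the Hilbert-Mumford criterion. Indeed, a cocharacter which acts non-trivially on some $V_i$ has weights of both signs on it, so that $b_i$ has no limit. Any other non-trivial cocharacter acts trivially on all $E_j$ and non-trivially on some $V_j$, so that $a_j$ has no limit. Thus $P$ consists of stable points and $\C(\NN)=\C(P)^{\G}$.

An injective element of $Z_j$ up to the action of $\Sp(V_j)$ is an isotropic $m_j$-plane together with a symplectic form on it. These data form an open subset of an $\HH$-equivariant vector bundle over $Y$. Write $b_i=(b_i',b_i'')$ according to the decomposition $W_i=F_i\oplus F_i^*$. For $b'\in U^{\circ}$ the map $b_i''\mapsto B_i(b_i',b_i'')$ is linear and surjective. It follows that $P/\prod_j\Sp(V_j)$ is equivariantly birational to a tower of affine bundles over $Y\times U^{\circ}$. As $\HH$ acts freely on the base, this tower descends to $\Xi$.
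\end{proof}

For a field $K$, an $\HH$-tuple over $K$ is a collection $q=(q_i)_{i\in I}$ of quadratic forms of dimensions $n_i$ such that $q_i$ has trivial determinant whenever $\G_i=\SO(V_i)$. A \emph{Witt condition} of excess $r\geq1$ is an inequality $|\psi(q)|\leq r$, where $\psi(q)$ is a fixed orthogonal sum of copies of the $q_i$ and of $\langle1\rangle$, and $r\equiv\dim\psi(q) \bmod 2$.

\begin{Cor}
\label{cor:conditions}
Fix $I$, the spaces $V_i$, the groups $\G_i$ and a finite set $J$ of Witt conditions. There is a well framed quiver with nodes $I\sqcup J$ and the given excesses such that
\begin{enumerate}[label=(\roman*)]
\item the fibres of the bundles $\mathcal{V}_i$ at any point of $\Xi$ satisfy the conditions, and
\item any $\HH$-tuple over a field $K$ which satisfies the conditions is the fibre of $(\mathcal{V}_i)_{i\in I}$ at a $K$-point of $\Xi$.
\end{enumerate}
\end{Cor}

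\begin{proof}
For the condition $|\psi_j(q)|\leq r_j$, add copies of $\langle1,1\rangle$ to $\psi_j$ until $m_j=\frac12(\dim\psi_j-r_j)$ is positive and even. Choose the edges at $j$ and the space $W_j$ so that $\psi_j(q)$ is the twist of $E_j$ by $q$, and take $\dim W_i=2n_i$. The condition then says that the twist of $\OG(m_j,E_j)$ has a rational point. It remains to note that every $\HH$-torsor over $K$ comes from a $K$-point of $U^{\circ}/\HH$. This holds because the twist of $U^{\circ}$ is a non-empty open subset of a vector space.
\end{proof}

\subsection{Trees}

Given a linear algebraic group $\HH$ and a smooth irreducible $\HH$-variety $Y$, write $[Y,\HH]$ for the stable birational class of $\C(Y\times U)^{\HH}$, where $U$ is any generically free representation. By the no-name lemma \cite[\S3]{CTS} this class does not depend on $U$. For the same reason it is unchanged on passing to an invariant open subset or to the flag bundle of an equivariant vector bundle. Moreover, $[Y,\HH]=[Y/\HH_1,\HH/\HH_1]$ if a normal subgroup $\HH_1$ acts freely, and $[\HH/\HH'\times Y,\HH]=[Y,\HH']$ if $\HH/\HH'$ is irreducible.

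\begin{Lem}
\label{lem:compare}
Let $Y$ and $Y'$ be smooth irreducible quasi-projective $\HH$-varieties. Suppose that for every $\HH$-torsor over a field $K$, the twists of $Y$ and $Y'$ are either both $K$-rational or both without $K$-points. Then $[Y,\HH]=[Y',\HH]$.
\end{Lem}

\begin{proof}
Twist by the generic torsor over $\C(U)^{\HH}$. Each twist has a point over its own function field, so the other twist is rational over that field. Hence $\C(Y\times Y'\times U)^{\HH}$ is purely transcendental over both $\C(Y\times U)^{\HH}$ and $\C(Y'\times U)^{\HH}$.
\end{proof}

A twist of $\OG(m,E)$, $\dim E>2m$, which has a rational point is rational, by the Bruhat decomposition. The same is true of the Stiefel variety $\St(A,B)$ of isometric embeddings $A\rightarrow B$ when $\dim A<\dim B$. Indeed, this is a tower of affine quadrics of positive dimension. If it has a rational point, then by Witt cancellation so does the generic fibre at each stage.

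\begin{Thm}
\label{thm:trees}
Consider a well framed quiver whose graph has no cycles or multiple edges, with $\G_i=\OO(V_i)$ for all $i\in I$. Then $\NN$ is stably rational.
\end{Thm}

\begin{proof}
We prove by induction on $|J|$ that $[Y,\HH]$ is the class of a point. If $J$ is empty, then $\Xi=U^{\circ}/\HH$ is open in a vector bundle over a product of Grassmannians.

Otherwise there is a node $j\in J$ all but at most one of whose neighbours are leaves. Let $V_1,\dots,V_l$ be the spaces at these leaves, put $V=V_1\oplus\dots\oplus V_l$, and let $V_0$ be the space at the remaining neighbour, or zero if there is none. Write $Y=\OG(m_j,E_j)\times Y^{\flat}$ and $\HH=\HH_1\times\HH^{\flat}$, where $\HH_1=\prod_{c=1}^l\OO(V_c)$ acts trivially on $Y^{\flat}$. The integer
\[
u=\dim V+r_j-\dim V_0
\]
has the same parity as $\dim W_j$. The twist of $\OG(m_j,E_j)$ therefore has a rational point if and only if
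\begin{equation}
\label{eq:leaf}
q_1+\dots+q_l+p=q_0+u\langle1\rangle
\end{equation}
in the Witt ring for some form $p$ of dimension $r_j\geq1$.

Suppose that $u\geq0$. Then \eqref{eq:leaf} says that the twist of $S=\St(V,V_0\oplus\C^u)$ has a rational point. By Lemma \ref{lem:compare}, $[Y,\HH]=[S\times Y^{\flat},\HH]$. The group $\HH_1$ acts freely on $S$, and $S/\HH_1$ is open in a flag variety of $V_0\oplus\C^u$. Hence $[Y,\HH]=[Y^{\flat},\HH^{\flat}]$.

Suppose that $u<0$. We argue in the same way with $S=\St(V\oplus\C^{-u},V_0)$. Now $S/\HH_1$ is open in a flag bundle over $\St(\C^{-u},V_0)=\OO(V_0)/\OO(V_0')$, where $V_0=V_0'\oplus\C^{-u}$. Hence $[Y,\HH]=[Y^{\flat},\HH']$, where $\HH'$ is obtained from $\HH^{\flat}$ by replacing $\OO(V_0)$ with $\OO(V_0')$.

In both cases we obtain the class attached to the quiver with $j$ and its leaves removed. In the second case $V_0$ is replaced by $V_0'$, and $\C^{-u}$ is added to the framing of each remaining neighbour of that node. The excesses are unchanged, so the inductive hypothesis applies.
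\end{proof}

\section{Irrationality for connected gauge groups}

\subsection{A test field}

The quivers will be defined by imposing Witt conditions which hold over the following field. It is modelled on the direct product of Witt rings studied by Kula \cite{Kul}, with the top classes of the two factors identified.

\begin{Lem}
\label{lem:test}
For each $d\geq2$ there exist a field $F$ and elements $x_1,\dots,x_d$ and $x_1',\dots,x_d'$ of $F^{\times}$ such that
\begin{enumerate}[label=(\roman*)]
\item $(x_i,x_j')=0$ for all $i$ and $j$,
\item $\pf{x_1,\dots,x_d}\simeq\pf{x_1',\dots,x_d'}$, and
\item $(x_1,\dots,x_d)=(x_1',\dots,x_d')\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Over the torus with coordinates $x_i$ and $x_j'$, form the fibre product of the $d^2$ smooth conic bundles defined by $\langle1,x_i,x_j'\rangle$. Property (i) holds over its function field $F_0$. Put $\pi=(x_1,\dots,x_d)$ and $\pi'=(x_1',\dots,x_d')$. The fibre product has a $\C(x_1,\dots,x_d)$-point with all $x_j'=1$, and $\pi$ is non-zero at this point. By Lemma \ref{lem:specialize}, $\pi\neq0$ over $F_0$. Likewise $\pi'\neq0$.

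By (i) we have $\pf{x_ix_i'}=\pf{x_i}+\pf{x_i'}$ and $\pf{x_i}\pf{x_j'}=0$ in $W(F_0)$. Therefore
\[
\pf{x_1x_1',\dots,x_dx_d'}=\pf{x_1,\dots,x_d}+\pf{x_1',\dots,x_d'},
\]
and similarly $(x_1x_1',\dots,x_dx_d')=\pi+\pi'$. Let $F$ be the function field over $F_0$ of the quadric defined by this Pfister form. Then (ii) holds. By \ref{it:ovv} the kernel of $H^d(F_0)\rightarrow H^d(F)$ is $\{0,\pi+\pi'\}$, which gives (iii).
\end{proof}

\subsection{Contractions of Witt groups}

Let $d=2k$ with $k\geq5$ and let $F$ be as in Lemma \ref{lem:test}. Denote by $A$ and $A'$ the subgroups of $F^{\times}/F^{\times2}$ generated by the $x_i$ and by the $x_i'$. Both are $\F_2$-vector spaces of dimension $2k$. Since $\pf{a,a'}=0$ for $a\in A$ and $a'\in A'$, we have
\begin{equation}
\label{eq:cross}
\langle a\rangle+\langle a'\rangle=\langle1\rangle+\langle aa'\rangle,\qquad
\pf{a,b}+\pf{a',b'}=\pf{aa',bb'}
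\end{equation}
for all $a,b\in A$ and $a',b'\in A'$.

Using \ref{it:chain}, choose a chain of simple moves from $x_1,\dots,x_d$ to $x_1',\dots,x_d'$. Let $Z\subset F^{\times}/F^{\times2}$ be the finite subgroup generated by all entries of this chain. Let $\Gamma\subset I^2(F)$ be the subgroup generated by the classes $\pf{a,b}$ with $a,b\in Z$.

\begin{Def}
A contraction over a field $L$ is a group homomorphism $\rho:\Gamma\rightarrow W(L)$ such that $|\rho(\phi)|\leq|\phi|$ for all $\phi\in\Gamma$, and such that $\rho\pf{a,b}$ is the class of a $2$-fold Pfister form for all $a,b\in Z$.
\end{Def}

Given a contraction, put $\gamma(a,b)=w_2(\rho\pf{a,b})\in H^2(L)$ and
\[
\xi(a_1,\dots,a_{2k})=\gamma(a_1,a_2)\gamma(a_3,a_4)\cdots\gamma(a_{2k-1},a_{2k})\in H^{2k}(L).
\]

\begin{Lem}
\label{lem:independent}
The class $\xi(a_1,\dots,a_{2k})$ takes the same value $\xi_{\rho}$ on all ordered bases of $A$ and of $A'$.
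\end{Lem}

\begin{proof}
For $a,b,c,e\in Z$ we have
\begin{align*}
\pf{a,b}+\pf{a,c}&=\langle b,ab,c,ac\rangle,\\
\pf{a,b}+\pf{a,c}+\pf{e,b}+\pf{e,c}&=\langle ab,ac,eb,ec\rangle .
\end{align*}
The images of these classes under $\rho$ lie in $I^2(L)$ and have anisotropic dimension at most four. Applying $w_4$ and using \eqref{eq:sw}, we obtain first $\gamma(a,b)\gamma(a,c)=0$ and then $\gamma(a,b)\gamma(e,c)=\gamma(a,c)\gamma(e,b)$. Since $\gamma$ is symmetric, $\xi$ is invariant under all permutations of its arguments. By definition it is invariant under a simple move within $Z$ on the first two arguments, and hence under any simple move within $Z$. Any two bases of $A$ are related by permutations and by moves $a,b\mapsto a,ab$, and the same holds for $A'$. The chosen chain connects a basis of $A$ to a basis of $A'$.
\end{proof}

\begin{Prop}
\label{prop:unramified}
For any contraction $\rho$ over $L$, the residue of $\xi_{\rho}$ at every discrete valuation of $L$ is zero.
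\end{Prop}

\begin{proof}
A contraction remains one after a field extension, so we may assume that $L=\kappa(\!(t)\!)$. Write $\rho=\rho_0+\langle t\rangle\rho_1$ as in \ref{it:springer}. Then
\begin{equation}
\label{eq:budget}
|\rho_0(\phi)|+|\rho_1(\phi)|\leq|\phi|,\qquad\phi\in\Gamma .
\end{equation}
Assume that $\partial\xi_{\rho}\neq0$. We will find an element of $\Gamma$ which violates \eqref{eq:budget}.

Call the class $\nu=\nu_0+\langle t\rangle\nu_1$ of a $2$-fold Pfister form over $L$ ramified if $\nu_1\neq0$. In that case $\nu=\pf{u,tv}$ with $u,v\in\kappa^{\times}$, so that
\begin{equation}
\label{eq:ramified}
\nu_0=\langle1,u\rangle,\qquad\nu_1=\langle v,uv\rangle .
\end{equation}
Note that $\nu_0$ is then determined by $\nu_1$. By a plane we mean a two-dimensional subspace $P$ of $A$ or of $A'$. We put $\nu_P=\rho\pf{a,b}$ for a basis $a,b$ of $P$, and call $P$ ramified if $\nu_P$ is.

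\emph{Step 1: every plane is ramified.} By Lemma \ref{lem:independent}, $w_2(\nu_P)$ divides $\xi_{\rho}$, so $\nu_P\neq0$ for every plane. The same lemma shows that each of $A$ and $A'$ contains a ramified plane, for otherwise $\xi_{\rho}$ would come from $\kappa$. Let $P\subset A$ and $P'\subset A'$ be planes. By \eqref{eq:cross}, $\nu=\nu_P+\nu_{P'}$ is the class of a $2$-fold Pfister form. If $P'$ were ramified and $P$ were not, then $\nu_1=(\nu_{P'})_1\neq0$. By \eqref{eq:ramified} this would force $\nu=\nu_{P'}$, that is, $\nu_P=0$. So all planes in $A$ are ramified, and by symmetry so are all planes in $A'$.

For each plane write $\nu_P=\pf{u,tv}$, and put $\alpha_P=(u)$ and $\beta_P=(v)$ in $H^1(\kappa)$. Then
\begin{equation}
\label{eq:residueSW}
w((\nu_P)_0)=1+\alpha_P,\qquad w((\nu_P)_1)=1+\alpha_P+\alpha_P\beta_P .
\end{equation}

\emph{Step 2: $\alpha_P\alpha_{P'}=0$ for $P\subset A$ and $P'\subset A'$.} Let $\nu=\nu_P+\nu_{P'}$. If $\nu$ is ramified, then $\alpha_P\alpha_{P'}=w_2(\nu_0)=0$ by \eqref{eq:ramified}. Otherwise $\alpha_P+\alpha_{P'}=w_1(\nu_1)=0$, and the product is again zero.

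Now let $\phi\in\Gamma$ be a sum of $2$-fold Pfister forms attached to planes in $A$, and let $\psi$ be such a sum for $A'$. Let $\epsilon\in\{0,1\}$. By \eqref{eq:residueSW}, the class $w(\rho_{\epsilon}\phi)-1$ lies in the ideal generated by the $\alpha_P$ with $P\subset A$, and similarly for $\psi$. Step 2 therefore gives
\begin{equation}
\label{eq:additive}
w_i(\rho_{\epsilon}(\phi+\psi))=w_i(\rho_{\epsilon}\phi)+w_i(\rho_{\epsilon}\psi),\qquad i>0 .
\end{equation}
Moreover, if $P_1\oplus\dots\oplus P_k$ is a decomposition of $A$ or of $A'$ into planes, then $\xi_{\rho}=\prod_i\alpha_{P_i}((t)+\beta_{P_i})$. Hence
\begin{equation}
\label{eq:residue}
0\neq\partial\xi_{\rho}=\alpha_{P_1}\cdots\alpha_{P_k}\sum_{i=1}^k\prod_{l\neq i}\beta_{P_l}.
\end{equation}

\emph{Step 3: a form with entries in $A'$ for which $\rho_1$ is large.} By \eqref{eq:residue}, and since $k\geq5$, there are planes $P_1',\dots,P_4'\subset A'$ with $\prod_{i=1}^4\alpha_{P_i'}\beta_{P_i'}\neq0$. Let $\psi\in\Gamma$ be the sum of their Pfister forms. The four summands $\langle1\rangle$ cancel, so $\psi=\langle a_1',\dots,a_{12}'\rangle$ with $a_i'\in A'$. By \eqref{eq:residueSW},
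\begin{equation}
\label{eq:psi}
w_5(\rho_0\psi)=0,\qquad w_8(\rho_1\psi)\neq0 .
\end{equation}

\emph{Step 4: a form with entries in $A$ for which $\rho_0$ is large.} For $1\leq i\leq5$ put $y_i=x_{2i-1}$ and $z_i=x_{2i}$, and let $P_i$ be the plane which they span. Put $p_i=y_1\cdots y_i$. For $S\subset\{1,\dots,5\}$ define
\[
\phi_S=\langle1,p_5\rangle+\sum_{i\notin S}\langle1,y_i\rangle+\sum_{i\in S}\langle z_i,y_iz_i\rangle .
\]
This is a diagonal form with twelve entries in $A$. In the Witt ring,
\[
\phi_{\varnothing}=\sum_{i=1}^4\pf{p_i,y_{i+1}},\qquad\phi_S=\phi_{\varnothing}+\sum_{i\in S}\pf{y_i,z_i}.
\]
Thus $\phi_S$ is a sum of Pfister forms of planes in $A$, and
\[
\sum_Sw(\rho_0\phi_S)=w(\rho_0\phi_{\varnothing})\sum_S\prod_{i\in S}(1+\alpha_{P_i})=w(\rho_0\phi_{\varnothing})\,\alpha_{P_1}\cdots\alpha_{P_5}.
\]
The component of degree five of the right-hand side is $\alpha_{P_1}\cdots\alpha_{P_5}$, which is non-zero by \eqref{eq:residue}. So one of the $\phi_S$, say $\phi=\langle a_1,\dots,a_{12}\rangle$, has $w_5(\rho_0\phi)\neq0$. By \eqref{eq:budget} we then have $|\rho_1\phi|\leq7$. Hence
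\begin{equation}
\label{eq:phi}
w_5(\rho_0\phi)\neq0,\qquad w_8(\rho_1\phi)=0 .
\end{equation}

\emph{Step 5: the contradiction.} Equations \eqref{eq:additive}, \eqref{eq:psi} and \eqref{eq:phi} imply that
\[
|\rho_0(\phi+\psi)|\geq5,\qquad|\rho_1(\phi+\psi)|\geq8 .
\]
On the other hand, \eqref{eq:cross} gives $\phi+\psi=\langle a_1a_1',\dots,a_{12}a_{12}'\rangle$, so that $|\phi+\psi|\leq12$. This contradicts \eqref{eq:budget}.
\end{proof}

\subsection{Unramified classes and Chow groups}

\begin{Thm}
\label{thm:main}
For each even integer $d\geq10$ there is a well framed orthosymplectic quiver, with all excesses even and with connected gauge group
\[
\G=(\SO_3)^{I}\times\prod_{j\in J}\Sp(V_j),
\]
such that $H^d_{\nr}(\NN)\neq0$. In particular, the unirational variety $\NN$ is neither stably rational nor retract rational.
\end{Thm}

\begin{proof}
Keep $F$, $Z$ and $\Gamma$ as above. Let $I=Z\times Z$, with $V_{a,b}=\C^3$ and $\G_{a,b}=\SO_3$ at each node. For an $\HH$-tuple $q$, each $\langle1\rangle\perp q_{a,b}$ is a $2$-fold Pfister form. For a non-empty subset $S\subset I$ put
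\[
\psi_S(q)=\mathop{\perp}_{(a,b)\in S}\big(\langle1\rangle\perp q_{a,b}\big).
\]
Let $q^F$ be the $\HH$-tuple over $F$ given by $q^F_{a,b}=\langle a,b,ab\rangle$. Apply Corollary \ref{cor:conditions} to the Witt conditions
\begin{equation}
\label{eq:conditions}
|\psi_S(q)|\leq\max\{2,|\psi_S(q^F)|\},\qquad\varnothing\neq S\subset I .
\end{equation}
Their excesses are even, and $q^F$ satisfies them.

Let $L=\C(\Xi)$ and let $q$ be the generic fibre of $(\mathcal{V}_{a,b})$. If $\psi_S(q^F)=0$ in $W(F)$, then $|\psi_S(q)|\leq2$. Since $\psi_S(q)\in I^2(L)$, it follows that $\psi_S(q)=0$. The assignment $\pf{a,b}\mapsto\langle1\rangle\perp q_{a,b}$ therefore respects all linear relations and defines a homomorphism $\rho:\Gamma\rightarrow W(L)$. By \eqref{eq:conditions} it is a contraction, so $\xi_{\rho}\in H^d_{\nr}(\Xi)$ by Proposition \ref{prop:unramified}.

The class $\xi_{\rho}$ is the restriction to the generic point of
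\[
w_2(\mathcal{V}_{x_1,x_2})\cdots w_2(\mathcal{V}_{x_{d-1},x_d})\in H^d_{\mathrm{\acute{e}t}}(\Xi,\Z/2).
\]
At an $F$-point of $\Xi$ with fibre $q^F$ the value of this class is $(x_1,\dots,x_d)\neq0$. Hence $\xi_{\rho}\neq0$ by Lemma \ref{lem:specialize}. Finally, $H^d_{\nr}(\NN)=H^d_{\nr}(\Xi)$ by Proposition \ref{prop:model}.
\end{proof}

\begin{Cor}
\label{cor:chow}
Let $X$ be a smooth projective model of one of the varieties of Theorem \ref{thm:main}. Then there is a field $K$ over which $X$ has a zero-cycle of degree zero that is not rationally equivalent to zero. In particular, the integral Chow motive of $X$ is not a direct sum of Tate motives.
\end{Cor}

\begin{proof}
By \cite[Theorem 2.11]{Mer}, if the degree map $\operatorname{CH}_0(X_K)\rightarrow\Z$ is an isomorphism for all $K$, then every unramified class on $X$ is constant. The Chow groups of a sum of Tate motives do not change under field extension, and $\operatorname{CH}_0(X)=\Z$ since $X$ is unirational.
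\end{proof}

\begin{Rem}
Symplectic groups are special, and the invariant field of three vectors in $\C^3$ under $\SO_3$ is rational. Hence every generically free linear representation of the group $\G$ of Theorem \ref{thm:main} has a stably rational quotient. The proof of the theorem shows that this fails for flag varieties in place of representations: the quotient of $Y\times\mathbb{P}(U\oplus\C)$ by $(\SO_3)^I$ is not stably rational.
\end{Rem}

\section{Quivers with orthogonal nodes of rank one}
\label{sec:rankOne}

\subsection{Examples of large excess}

In this section we show that no lower bound on the excesses implies stable rationality.

\begin{Thm}
\label{thm:excess}
Let $d>r\geq1$. There is a well framed quiver, with each $\G_i$ equal to $\OO_1$ or $\SO_3$ and with all excesses equal to $r$, such that $H^d_{\nr}(\NN)\neq0$.
\end{Thm}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:test}. For a finite subgroup $Z\subset F^{\times}/F^{\times2}$, let $\mathcal{R}_Z$ be the quotient of the exterior algebra $\Lambda^{\bullet}Z$ by the ideal generated by those $a\wedge b$ with $(a,b)=0$. By the Milnor conjecture \cite{Voe}, $H^{\bullet}(F)$ is the direct limit of the algebras $\mathcal{R}_Z$. We can therefore choose $Z$, containing all $x_i$ and $x_i'$, such that $x_1\wedge\dots\wedge x_d=x_1'\wedge\dots\wedge x_d'$ in $\mathcal{R}_Z$.

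Take an $\OO_1$ node with form $\langle y_a\rangle$ for each $a\in Z$, and an $\SO_3$ node with form $q_{a,b}$ for each $a,b\in Z$. Let $\Phi$ be the collection of forms
\[
\langle y_a,y_b,y_{ab}\rangle\perp q_{a,b}\quad(a,b\in Z),\qquad
\langle1,y_a,y_b,y_{ab}\rangle\quad(a,b\in Z,\ (a,b)=0).
\]
Impose the Witt conditions $|\phi\perp\langle z_1,\dots,z_r\rangle|\leq r$, where $\phi\in\Phi$ and each $z_l$ is either $1$ or one of the $y_a$. They hold over $F$ for $y_a=a$ and $q_{a,b}=\langle a,b,ab\rangle$, because every $\phi\in\Phi$ is then hyperbolic.

Let $\Xi$ be given by Corollary \ref{cor:conditions} and work over $L=\C(\Xi)$. Fix $\phi$ and $z_1,\dots,z_r$. For $S\subset\{1,\dots,r\}$, replace $z_l$ by $1$ when $l\notin S$ and apply $w_{r+1}$ to obtain
\[
\sum_{T\subset S}w_{r+1-|T|}(\phi)\prod_{l\in T}(z_l)=0 .
\]
By induction on $|S|$, each summand vanishes. So $w_1(\phi)$ is annihilated by any product of $r$ of the classes $(y_a)$, and $w_2(\phi)$ by any product of $r-1$ of them. Both types of form have $w_1=(y_a)+(y_b)+(y_{ab})$, and the second type has $w_2=(y_a,y_b)+(y_{ab})w_1$. As $d>r$, the assignment $a_1\wedge\dots\wedge a_d\mapsto(y_{a_1},\dots,y_{a_d})$ defines a linear map from the degree $d$ part of $\mathcal{R}_Z$ to $H^d(L)$.

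Let $M$ be the $\F_2$-vector space with basis $e_1,\dots,e_d,e_1',\dots,e_d'$. Map it to $H^1(L)$ by $e_i\mapsto(y_{x_i})$ and $e_i'\mapsto(y_{x_i'})$. By the previous paragraph, the induced map $\Lambda^dM\rightarrow H^d(L)$ is $\eta\mapsto\omega(\eta)\xi$, where
\[
\omega=e_1^*\wedge\dots\wedge e_d^*+e_1'^*\wedge\dots\wedge e_d'^*,\qquad\xi=(y_{x_1},\dots,y_{x_d}).
\]
The class $\xi$ extends to $\Xi$ and is non-zero at an $F$-point, so it is non-zero by Lemma \ref{lem:specialize}.

We conclude as in \cite{Pey}. A discrete valuation of $L$, reduced modulo two, defines a linear form $f$ on $M$. Since $d\geq2$, we have $f\wedge\omega\neq0$ whenever $f\neq0$. The restriction of $\omega$ to $\ker f$ is therefore non-zero. Hence $\xi$ is a sum of symbols whose entries have even valuation, and its residue vanishes.
\end{proof}

\subsection{Brauer groups and simplicial complexes}

Let $\Delta$ be a finite two-dimensional simplicial complex with set of vertices $I$ and set of triangles $J$. Join each triangle to its three vertices. Take $V_i=\C$ and $\G_i=\OO_1$, and let $W_i$, $V_j$ and $W_j$ be two-dimensional. This quiver is well framed, with all excesses equal to one. Denote its quiver variety by $\NN_{\Delta}$.

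Let $\Delta^+$ be the union of $\Delta$ with the complete graph on $I$, and identify the group of $1$-chains of $\Delta^+$ with $\Lambda^2\Z^I$. A pair of functions $f,g:I\rightarrow\F_2$ is called a \emph{colouring} if $(f,g):I\rightarrow\F_2^2$ takes at most two values on each triangle. Equivalently, $f\wedge g$ vanishes on the boundary $\partial\tau\in\Lambda^2\F_2^I$ of each triangle $\tau$. The next result is obtained by the method of Bogomolov \cite{Bog}.

\begin{Thm}
\label{thm:brauer}
There is an isomorphism
\[
\Br_{\nr}(\NN_{\Delta})\simeq\{z\in H_1(\Delta^+;\F_2)\mid\langle z,f\wedge g\rangle=0\text{ for all colourings }(f,g)\}.
\]
This group contains $H_1(\Delta;\Z)_{\mathrm{tors}}\otimes\F_2$.
\end{Thm}

\begin{proof}
The Witt condition at a triangle $\tau=\{u,v,w\}$ says that $\langle x_u,x_v,x_w\rangle$ is isotropic. By Proposition \ref{prop:model} and Lemma \ref{lem:compare}, $\NN_{\Delta}$ is stably birational to the fibre product $\Xi'$ of the corresponding conic bundles over the torus $\mathsf{T}=(\C^{\times})^I$. We have $\Br(\mathsf{T})=\Lambda^2\Z^I\otimes\Q/\Z$, and the conic attached to $\tau$ has class $\frac12\partial\tau$. The Brauer group of a Severi-Brauer scheme over a connected base is the quotient of the Brauer group of the base by its class \cite{Gab}. Thus $\Br(\Xi')$ is the quotient of $\Br(\mathsf{T})$ by the classes $\frac12\partial\tau$, and it contains $\Br_{\nr}(\Xi')$.

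Suppose that $z\in\Br(\mathsf{T})$ becomes unramified on $\Xi'$. Let $f,g:I\rightarrow\Z$ reduce to a colouring. The point $x_i=s^{f(i)}t^{g(i)}$ lifts to a point of $\Xi'$ over $K=\C(\!(s)\!)(\!(t)\!)$, at which $z$ takes the value $\langle z,f\wedge g\rangle\in\Q/\Z=\Br(K)$. On a smooth compactification this point extends to the rank two valuation ring of $K$, which is strictly henselian. Hence the value is zero. Applying this to the pairs $(f,2g)$ and $(f,1)$, with $f$ and $g$ arbitrary, shows that $2z=0$ and that $z$ is a cycle modulo two. So $z$ lies in the stated group.

Conversely, let $z\in\Lambda^2\F_2^I$ be orthogonal to all colourings. Let $v$ be a discrete valuation of $\C(\Xi')$ with uniformizer $t$ and residue field $\kappa$, and put $f(i)=v(x_i)\bmod2$. Let $\lambda:\F_2^I\rightarrow H^1(\kappa)$ send the $i$th basis vector to the reduction of $x_it^{-v(x_i)}$. The residue of $\eta\in\Lambda^2\F_2^I$ is $\lambda(\iota_f\eta)$, where $\iota_f$ is the interior product. In particular, $\lambda$ vanishes on the vectors $\iota_f\partial\tau$. A linear form $g$ vanishes on all of these vectors exactly when $(f,g)$ is a colouring, and it then vanishes on $\iota_fz$. So $\iota_fz$ lies in their span and the residue of $z$ is zero.

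Finally, a colouring defines a simplicial map from $\Delta^+$ to the complete graph on $\F_2^2$, and $\langle z,f\wedge g\rangle$ depends only on the image of the chain $z$. An integral cycle whose homology class is torsion has image zero in a graph. Since $H_1(\Delta^+;\Z)$ is the direct sum of $H_1(\Delta;\Z)$ and a free abelian group, the last statement follows.
\end{proof}

\begin{Ex}
Let $\Delta$ be the triangulation of the real projective plane with triangles
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246 .
\]
Then $\Delta^+=\Delta$ and $H_1(\Delta;\Z)=\Z/2$. The gauge group is $(\OO_1)^6\times(\Sp_2)^{10}$ and $\Br_{\nr}(\NN_{\Delta})=\Z/2$. Every smooth projective model of this $52$-dimensional variety therefore has torsion in its third integral cohomology group.
\end{Ex}

\end{document}
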